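\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\CCC}{{\mathcal C}}
\newcommand{\mm}{{\mathfrak m}}
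\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\hc}{\widehat{c}}

\title{Fano varieties with prescribed absolute complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Moraga's question of which rational numbers are absolute
complexities of klt Fano varieties. Every number $n+a/b$ with
$0<a\le b$ and $n\ge \log_2\log_2 b+1$, $b\ge 2$, occurs. We also find all
values up to $13/6$ and restrict those less than $3$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a projective variety of Fano type. Its {\it absolute complexity} is
$$
\hc(X)=\inf_B\bigl(\dim X+\dim\Cl(X)_{\QQ}-|B|\bigr),
$$
where $B$ runs over the boundaries such that $(X,B)$ is log canonical and
$K_X+B\sim_{\RR}0$, and $|B|$ is the sum of the coefficients of $B$.
This number is non-negative, and it is less than $1$ only for toric
varieties \cite{BMSZ}. Let $\CCC$ be the set of absolute complexities of klt
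Fano varieties of all dimensions. Moraga \cite{Mo} proved that $\CCC$ is a
locally finite subset of $\QQ$ and asked which rational numbers belong to it
\cite[Question 7.4]{Mo}. It is known that
$\CCC\cap[0,3/2]=\{0,1,3/2\}$, that the cardinality of $\CCC\cap[n,n+1]$
grows at least doubly exponentially, and that $n+a/b\in\CCC$ when $n>b$
(see \cite[Introduction]{Mo} and the references there).
\par
Put $\ell_0=1$ and $\ell_{n+1}=\ell_n(\ell_n+1)$, so that
$\ell_n=1,2,6,42,1806,\dots$. The main result (Theorem~\ref{main}) is that
$$
n+\frac ab\in\CCC\qquad\text{whenever}\qquad 0<a\le b\le\ell_n.
$$
Thus the condition $n>b$ can be replaced by $n\ge\log_2\log_2b+1$.
For $n\le2$ the bound $\ell_n$ cannot be increased. Indeed, we show that
$\CCC$ begins with
$$
0,\quad 1,\quad \tfrac32,\quad \tfrac53,\quad \tfrac74,\quad
\tfrac{11}6,\quad 2,\quad \tfrac{13}6.
$$
In the interval $(2,3)$ there are at most $39$ denominators. For $22$ of them
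we find all the values, and the largest element of $\CCC$ below $3$ is
$3-1/66$. This is not a complete description of $\CCC$; see \ref{final} for
what remains.
\par
We use Moraga's formula for $\hc(X)$ in terms of the Cox ring, and his
reduction to Gorenstein singularities of small dimension. Such singularities
are studied in Sect.~1 by means of a plt blow-up and a cyclic cover.
The passage to a surface with $p_g=1$ follows Loginov's work on complements
\cite{Lo}, and we use two of his lemmas. In Sect.~2 we apply this to Fano
varieties and construct the examples. The use of Sylvester's sequence
$\ell_n+1$ in extremal examples is well established, see e.~g.\ \cite{ETW}.

\subsection*{Notation}
The ground field is $\CC$. We follow \cite{Ko} for singularities of pairs and
the different. A Gorenstein singularity is klt if and only if it is canonical.
We write $A_V$ for the log discrepancy, $\mm$ for the maximal ideal of a
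germ, and $\varphi$ for Euler's function. The {\it log order} of a rational
form of top degree along a prime divisor over a variety is its order of
vanishing plus $1$. Under a finite cover it is multiplied by the ramification
index.

\section{Thresholds of Gorenstein singularities}
\label{1}
\subsection{Notation}
\label{notation}
Let $(V\ni v)$ be a Gorenstein klt germ of dimension $n+1\ge2$, and let
$\tau=\lct(V;\mm)$. Throughout this section we assume that $\tau<1$.

\begin{example}
\label{duval}
Let $n=1$, so that $V$ is Du Val. The minimal resolution is crepant, and
$\mm$ pulls back to the ideal of the fundamental cycle \cite{Ar}. Hence
$1/\tau$ is the largest coefficient of this cycle. For the types
$D_k$, $E_6$, $E_7$, $E_8$ we get $\tau=1/2$, $1/3$, $1/4$, $1/6$,
respectively. The type $A_k$ is excluded by $\tau<1$.
\end{example}

\subsection{Construction}
\label{cone}
The threshold of an $\mm$-primary ideal is computed by the exceptional
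divisor $E$ of a plt blow-up $\pi\colon W\to V$ centered at $v$
\cite[Proposition 2.10]{LX}. Put $a=A_V(E)$ and $b=\ord_E\mm$. These are
positive integers, and $\tau=a/b$. Let
$$
\aaa_k=\pi_*\OOO_W(-kE),\qquad
R=\bigoplus_{k\ge0}\aaa_k/\aaa_{k+1},\qquad C=\Spec R.
$$
Then $C$ is the orbifold cone over $(E,\Diff_E(0))$ polarized by $-E|_E$.
It is normal and klt, and the valuation given by the grading has log
discrepancy $a$ (see \cite[\S2]{LX}, \cite{KoS}). Since
$\aaa_1=\dots=\aaa_b=\mm$, we have
\begin{equation}
\label{gap}
R_e=0\qquad\text{for}\quad 0<e<b.
\end{equation}
\par
The cone $C$ is Gorenstein. Indeed, the spectrum of the extended Rees algebra
$\bigoplus_{k\in\ZZ}\aaa_kt^{-k}$ is normal. It is $V\times\CC^*$ outside the
prime principal divisor $C=\{t=0\}$, so its canonical class is trivial.
By adjunction $K_C\sim0$, and $C$ is Cohen--Macaulay because it is klt.
Let $\omega$ be a homogeneous generator of $\omega_C$. Its weight is the log
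discrepancy of the grading, that is, $a$.
\par
Take a general $f\in\mm$, let $w\in R_b$ be its initial form, and put
$S=\dv w\subset C$. The pair $(V,\tau\dv f)$ is log canonical, and $E$ is a
log canonical place of it. If $H$ is the proper transform of $\dv f$, then
$K_E+\Diff_E(\tau H)$ is log canonical and $\QQ$-linearly trivial. The pair
$(C,\tau S)$ is the cone over it. Therefore $(C,\tau S)$ is log canonical
\cite[\S3.1]{Ko}, \cite{KoS}.

\subsection{Additional notation}
\label{cover}
Let $U=\{w=1\}\subset C$. The map
$$
U\times\CC^*\longrightarrow C\setminus S,\qquad (u,s)\longmapsto s\cdot u,
$$
is an \'etale cover with group $\mu_b$. Hence $U$ has dimension $n$ and
canonical Gorenstein singularities. The form $\omega$ pulls back to
$s^a\eta\wedge ds/s$, where $\eta$ generates $\omega_U$, and
$\zeta^*\eta=\zeta^a\eta$ for $\zeta\in\mu_b$. So the order of the character
by which $\mu_b$ acts on $\eta$ is the denominator of $\tau$.
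Choose an equivariant resolution $\widetilde U\to U$ and an equivariant smooth
projective compactification $\overline U$ such that
$\partial=\overline U\setminus\widetilde U$ has simple normal crossings.

\begin{lemma}
\label{forms}
The space $H^0(\overline U,K_{\overline U}+\partial)$ is spanned by $\eta$.
In particular, $U$ is connected.
\end{lemma}
\begin{proof}
Let $h\in R[1/w]$ be non-zero and homogeneous of degree $e$, and put
$\alpha=(e+a)/b$. The pluricanonical form $(h\omega)^b/w^{e+a}$ pulls back to
$(h|_U\,\eta\wedge ds/s)^b$. Consider a divisorial valuation of
$U\times\CC^*$ whose restriction $\nu$ has a center on $C$. The log order of
$h|_U\,\eta\wedge ds/s$ along it is then a positive multiple of
\begin{equation}
\label{order}
A_C(\nu)+\nu(h)-\alpha\,\nu(w).
\end{equation}
\par
First take $h=1$. The form $\eta$ is regular on $\widetilde U$ because $U$ is
canonical. For a component $P$ of $\partial$, consider the monomial valuation
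with weight $1$ along $P\times\PP^1$ and weight $N$ along $\{s=0\}$.
The log order of $\eta\wedge ds/s$ along it is $1+\ord_P\eta$ for every $N$.
If $N\gg0$, the valuation is non-negative on the generators of $R$, so it has
a center on $C$. Since $(C,\tau S)$ is log canonical, \eqref{order} is
non-negative. Thus $\eta\in H^0(\overline U,K_{\overline U}+\partial)$.
\par
Conversely, let $\xi$ be an eigenvector of $\mu_b$ in this space. Then
$\xi/\eta$ is a regular eigenfunction on $U$, so it equals $h|_U$ for some
homogeneous $h\in R[1/w]$. Multiplying $h$ by a power of $w$, we may assume
that $0<\alpha\le1$. The form $\xi\wedge ds/s$ has logarithmic poles on
$\overline U\times\PP^1$, so all its log orders are non-negative. Applying
\eqref{order} to a component $T$ of $S$, we get
$$
\ord_Th\ \ge\ \alpha\ord_Tw-1\ >\ -1.
$$
Hence $h\in R$. Its degree is $e\le b-a<b$, so $h$ is constant by \eqref{gap}.
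\par
Finally, the restriction of $\eta$ to any connected component of $U$,
extended by zero, also lies in the space. So there is only one component.
\end{proof}

The next two lemmas are well known (cf.\ \cite{Sh}). We include the proofs.

\begin{lemma}
\label{surface}
Let $D$ be a reduced divisor on a klt surface. If $K+cD$ is log canonical
for some $c>5/6$, then so is $K+D$.
\end{lemma}
\begin{proof}
Otherwise the threshold $c$ at some point lies in $(5/6,1)$. It is computed by
a plt blow-up with exceptional curve $\PP^1$. The coefficients of the different
on this curve are at most $1$, their sum is $2$, and they have the form
$1-(1-k_ic)/m_i$ with integers $k_i\ge0$, $m_i\ge1$. So $k_i\le1$, and
$k_i=1$ for at least one $i$. The coefficients with $k_i=1$ lie in $(5/6,1)$,
hence there are one or two of them. The sum of the remaining coefficients then
lies in $(1,7/6)$ or in $(0,1/3)$. But no sum of numbers $1-1/m$ lies in
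either interval.
\end{proof}

\begin{lemma}
\label{curve}
Let $\Gamma$ be a smooth projective curve and let $\Delta=\sum(1-1/r_i)P_i$,
$r_i\ge2$, be such that $\deg(K_\Gamma+\Delta)>0$. Then
$H^0(\Gamma,mK_\Gamma+\lfloor m\Delta\rfloor)\ne0$ for some $1\le m\le6$.
\end{lemma}
\begin{proof}
If the genus is positive, take $m=1$. If $\Gamma=\PP^1$ and there are at least
four points, take $m=2$. Otherwise there are three points, say with
$r_1\le r_2\le r_3$. Take $m=3$ if $r_1\ge3$, take $m=4$ if $r_1=2$ and
$r_2\ge4$, and take $m=6$ if $r_1=2$, $r_2=3$, $r_3\ge7$.
\end{proof}

We come to the three-dimensional case.

\begin{theorem}
\label{three}
Let $(V\ni v)$ be as in \ref{notation}, with $\dim V=3$, and let $q$ be the
denominator of $\tau$. Then
\begin{enumerate}
\renewcommand\labelenumi{{\rm (\roman{enumi})}}
\item
$\varphi(q)\le20$ and $q\ne60$; in particular, $q\le66$ and $\tau\ge1/66$,
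\item
$\tau\le5/6$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \cite[3.2]{De} and Lemma~\ref{forms}, the subspace
$F^2H^2(\widetilde U,\CC)$ is spanned by $\eta$, and $\mu_b$ acts on it by a
character of order $q$. So exactly one of the Hodge numbers $h^{2,2}$,
$h^{2,1}$, $h^{2,0}$ of $H^2(\widetilde U)$ is non-zero, and it equals $1$.
\par
If $h^{2,2}=1$, the character occurs in the one-dimensional rational
representation $\Gr^W_4$, so $q\le2$. If $h^{2,1}=1$, it occurs in the
two-dimensional rational representation $\Gr^W_3$, so $\varphi(q)\le2$.
\par
Let $h^{2,0}=1$, i.~e.\ $p_g(\overline U)=1$. Divide $\overline U$ by the
kernel of the character, and take the minimal model of a resolution of the
quotient. We get a smooth minimal surface with $p_g=1$. The quotient group,
which is cyclic of order $q$, acts on this surface biregularly, and acts
faithfully on its holomorphic $2$-form. By \cite[Lemmas 3.1 and 3.2]{Lo}, the
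order $q$ of such a group satisfies $\varphi(q)\le20$ and $q\ne60$.
\par
(ii) Assume that $5/6<\tau<1$, and put $c=b-a>0$. Since $(C,\tau S)$ is log
canonical, $S$ is reduced. By Lemma~\ref{surface}, applied to general
hyperplane sections, $(C,S)$ is log canonical in codimension two. The surface
$S$ is Gorenstein, and $\omega_S$ is generated by the form $\rho=\omega/dw$ of
weight $-c$. On the normalization of $S$ the divisor of $\rho$ is $-D$, where
$D$ is the conductor. By adjunction $D$ is reduced.
\par
Let $T$ be a component of the normalization. Outside its vertex, $T$ is fibered
in $\CC^*$-orbits over a smooth projective curve $\Gamma$. Let $r_P$ be the
multiplicity of the fiber over $P\in\Gamma$. Fix a homogeneous rational
function $\psi$ of non-zero degree on $T$. The invariant rational
$m$-canonical forms on $T$ are exactly the forms
$\widetilde\beta=\beta\wedge(d\psi/\psi)^m$, where $\beta$ is a rational
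$m$-canonical form on $\Gamma$. The order of $\widetilde\beta$ along the orbit
over $P$ is $r_P(\ord_P\beta+m)-m$. Hence the function
$h=\widetilde\beta/\rho^m$, which has degree $mc$, has order
$$
r_P(\ord_P\beta+m)-m\qquad\text{or}\qquad r_P(\ord_P\beta+m)
$$
along this orbit, according as the orbit is not or is contained in $D$.
Define $\Delta_0$ on $\Gamma$ by giving $P$ the coefficient $1-1/r_P$ in the
first case and $1$ in the second. Then the regular functions of degree $mc$
on $T$ are identified with $H^0(\Gamma,mK_\Gamma+\lfloor m\Delta_0\rfloor)$.
As $\dim T=2$, the dimensions of these spaces are unbounded. So
$\deg(K_\Gamma+\Delta_0)>0$.
\par
Replace each coefficient $1$ of $\Delta_0$ by $1-1/r$, with $r\ge6$ so large
that the degree remains positive. Lemma~\ref{curve} gives $m\le6$ and a
non-zero $\beta$ for which $h$ is regular on $T$. Moreover,
$\ord_P\beta\ge1-m$ at the points below $D$, so $h$ vanishes on $D\cap T$.
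Extend $h$ by zero to the other components. Since $S$ satisfies Serre's
condition $S_2$, the conductor ideal is the ideal of the divisor $D$.
Therefore $h$ is a non-zero element of $R/(w)$ of degree $mc$. By \eqref{gap}
we get $b\le mc\le6c$, that is, $\tau\le5/6$, a contradiction.
\end{proof}

The inequality $\tau\ge1/66$ also follows directly from
\cite[Theorem 1.4]{Lo}.

\section{Fano varieties}
\label{2}
For a variety $X$ of Fano type, $Y=\Spec\Cox(X)$ is Gorenstein and klt
\cite{GOST}, \cite{Br}. Let $\mm$ be the ideal of its vertex. The following
facts link $\hc(X)$ with Sect.~\ref{1}.

\begin{proposition}[{\cite[Lemmas 4.4 and 4.5]{Mo}}]
\label{cox}
\begin{enumerate}
\renewcommand\labelenumi{{\rm (\roman{enumi})}}
\item
$\hc(X)=\dim Y-\lct(Y;\mm)$.
\item
If $V$ is a Gorenstein klt germ with $\lct(V;\mm)>1$, then a general
hyperplane section $H$ through its point is Gorenstein and klt, and
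$\lct(H;\mm)=\lct(V;\mm)-1$.
\end{enumerate}
\end{proposition}

Applying (ii) repeatedly, we obtain

\begin{corollary}
\label{reduction}
If $\hc(X)=n+\theta$ with $n\in\ZZ$ and $0<\theta<1$, then there is a
Gorenstein klt germ $V$ of dimension $n+1$ with $\lct(V;\mm)=1-\theta$.
\end{corollary}

\subsection{Construction}
\label{construction}
Let $f=\sum_{j=1}^r x^{m_j}$ be a polynomial in $x_1,\dots,x_r$ whose exponent
vectors $m_1,\dots,m_r$ are linearly independent. Assume the following.
\begin{enumerate}
\renewcommand\labelenumi{(\Alph{enumi})}
\item
$f$ is homogeneous of degree $\delta\ge2$ for positive integral weights
$w_1,\dots,w_r$, and $w_r$ is the smallest weight.
\item
There are $\lambda_j\ge0$ with $\sum\lambda_j=1$ such that
$\sum\lambda_jm_j=(1,\dots,1,\theta)$, where $0<\theta\le1$.
\end{enumerate}
Choose $k>\max(\delta,3)$ and put
$$
F=f(x)+t_1^\delta+\dots+t_k^\delta,\qquad
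X=\{F=0\}\subset\PP(w_1,\dots,w_r,\underbrace{1,\dots,1}_{k}).
$$

\begin{proposition}
\label{realize}
The hypersurface $X$ is a klt Fano variety with $\Cl(X)\simeq\ZZ$ and
$\hc(X)=r-2+\theta$.
\end{proposition}
\begin{proof}
Let $Y=\{F=0\}\subset\CC^{r+k}$. Outside $\{t=0\}$, which has codimension
$k\ge4$ in $Y$, this hypersurface is smooth and $\CC^*$ acts on it freely.
So $Y$ is normal, and it is factorial by Grothendieck's theorem
\cite[XI, 3.14]{SGA}. It follows that $\Cl(X)\simeq\ZZ$ and that $Y$ is the
spectrum of the Cox ring of $X$ (see \cite[\S1.6]{ADHL}).
\par
The exponent vectors of $F$ are linearly independent. Hence every sum of some
of its monomials defines a smooth (possibly empty) subscheme of the torus.
Therefore a toric resolution adapted to the Newton polyhedra of $F$ and $\mm$
is a log resolution of $(\CC^{r+k},Y,\mm)$. The toric divisor with primitive
vector $u\in\ZZ_{\ge0}^{r+k}$ has log discrepancy
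\begin{equation}
\label{toric}
\sum u_i-\min_p\langle u,p\rangle-\sigma\min_iu_i
\end{equation}
with respect to $(\CC^{r+k},Y+\mm^\sigma)$. Here $p$ runs over the convex hull
of the exponent vectors of $F$.
\par
This convex hull contains $p=(0,\dots,0;\delta/k,\dots,\delta/k)$, whose
coordinates are all less than $1$. So \eqref{toric} is positive for
$\sigma=0$. Thus $(\CC^{r+k},Y)$ is plt, and $Y$ and $X$ are klt. The divisor
$-K_X$ has degree $\sum w_i+k-\delta>0$, so it is ample.
\par
By (B), the convex hull also contains $p=(1,\dots,1,\theta;0,\dots,0)$. Hence
$$
\sum u_i-\min_p\langle u,p\rangle\ \ge\
(1-\theta)u_r+u_{r+1}+\dots+u_{r+k}\ \ge\ (k+1-\theta)\min_iu_i.
$$
So the pair is log canonical for $\sigma=k+1-\theta$.
\par
On the other hand, take $u$ proportional to $(w_1,\dots,w_r;w_r,\dots,w_r)$.
For this vector of weights the minimum of $\langle u,p\rangle$ is $\delta$, and
the smallest coordinate is $w_r$. By (A) and (B) we have
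$\delta=w_1+\dots+w_{r-1}+\theta w_r$. So \eqref{toric} is a positive multiple
of $k+1-\theta-\sigma$, and the pair is not log canonical for larger $\sigma$.
\par
By inversion of adjunction \cite{EMY}, $\lct(Y;\mm)=k+1-\theta$. Since
$\dim Y=r+k-1$, Proposition~\ref{cox} (i) gives $\hc(X)=r-2+\theta$.
\end{proof}

Here are the polynomials that we need. In each of them the last variable
is $z$.

\begin{example}
\label{sylvester}
Let $n\ge0$, $\ell=\ell_n$, and $0<a\le b\le\ell$. Put $s_i=\ell_{i-1}+1$.
Then $\ell=s_1\cdots s_n$ and $\sum_{i=1}^n1/s_i=1-1/\ell$. Consider
$$
f=x_1^{s_1}+\dots+x_n^{s_n}+y^{\ell+1}+y^{\ell+1-b}z^{a\ell}.
$$
It is homogeneous of degree $\delta=a\ell(\ell+1)$ for the weights
$\delta/s_i$, $a\ell$, $b$. Since $\delta/s_i\ge a\ell\ge b$, condition (A)
holds. Take
$$
\lambda=\Bigl(\frac1{s_1},\dots,\frac1{s_n},\ \frac{b-1}{b\ell},\
\frac1{b\ell}\Bigr).
$$
These numbers add up to $1$. In $\sum\lambda_jm_j$ the coordinate of each
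$x_i$ is $1$, that of $y$ is
$$
\frac{(b-1)(\ell+1)+(\ell+1-b)}{b\ell}=1,
$$
and that of $z$ is $a/b$. So (B) holds with $\theta=a/b$. Here $r=n+2$, and
$\hc(X)=n+a/b$.
\end{example}

\begin{example}
\label{sporadic}
Conditions (A) and (B) also hold in the following cases.
$$
\begin{array}{l|l|l|c}
f&\text{weights}&\lambda&\hc(X)\\
\hline
x^2+y^3+z^4&6,4,3&1/2,\,1/3,\,1/6&5/3\\
x^2+y^3+yz^3&9,6,4&1/2,\,1/4,\,1/4&7/4\\
x^2+y^3+z^5&15,10,6&1/2,\,1/3,\,1/6&11/6\\
x^2+y^3+u^{11}+z^{13}&429,286,78,66&1/2,\,1/3,\,1/11,\,5/66&197/66
\end{array}
$$
The last singularity is the one with complement index $66$ found by Ishii and
Prokhorov \cite{IP}.
\end{example}

\begin{example}
\label{triangle}
Let $(i,j)$ be one of $(1,2)$, $(1,1)$, $(0,3)$, $(1,0)$, $(0,2)$, $(0,1)$,
$(0,0)$. The corresponding values of $e=42-14i-6j$ are
$16$, $22$, $24$, $28$, $30$, $36$, $42$. For an integer $s$ with
$e/6\le s<e$, put
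$$
f=x^2+y^3+u^7+y^iu^jz^s.
$$
The weights $21s$, $14s$, $6s$, $e$ satisfy (A). Condition (B) holds with
$$
\lambda=\Bigl(\frac12,\ \frac{e-i}{3e},\ \frac{e-j}{7e},\ \frac1e\Bigr),
\qquad\theta=\frac se.
$$
Thus $\hc(X)=2+s/e$.
\end{example}

\begin{theorem}
\label{main}
Let $\CCC$ be the set of absolute complexities of klt Fano varieties. Then
\begin{enumerate}
\renewcommand\labelenumi{{\rm (\roman{enumi})}}
\item
$n+a/b\in\CCC$ for all integers $n\ge0$ and $0<a\le b\le\ell_n$.
\item
$\CCC\cap[0,2]=\{0,\,1,\,3/2,\,5/3,\,7/4,\,11/6,\,2\}$.
\item
If $2+\theta\in\CCC$, where $0<\theta<1$ has denominator $q$, then
$$
\varphi(q)\le20,\qquad q\ne60,\qquad \frac16\le\theta\le\frac{65}{66}.
$$
Both bounds for $\theta$ are attained.
\item
If $0<\theta<1$ and the denominator of $\theta$ divides one of $16$, $22$,
$24$, $28$, $30$, $36$, $42$, then $2+\theta\in\CCC$ if and only if
$\theta\ge1/6$.
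\end{enumerate}
All these values except $0$ are attained by weighted hypersurfaces with class
group $\ZZ$. The restrictions in {\rm (ii)--(iv)} hold for all varieties of
Fano type.
\end{theorem}
\begin{proof}
Assertion (i) follows from Proposition~\ref{realize} and
Example~\ref{sylvester}.
\par
Let $X$ be of Fano type with $\hc(X)=n+\theta$, $0<\theta<1$, and let $V$ be
given by Corollary~\ref{reduction}. If $n=0$, then $V$ is a smooth curve and
its threshold is $1$, which is impossible. If $n=1$, then
$\theta\in\{1/2,2/3,3/4,5/6\}$ by Example~\ref{duval}. The value $0$ is
attained by projective space. The values $1$, $3/2$, $2$ are given by (i), and
$5/3$, $7/4$, $11/6$ by Example~\ref{sporadic}. This proves (ii).
\par
If $n=2$, then Theorem~\ref{three} with $\tau=1-\theta$ gives the restrictions
in (iii). The value $\theta=1/6$ is given by (i), and $\theta=65/66$ by
Example~\ref{sporadic}. Finally, (iv) follows from (iii) and
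Example~\ref{triangle}.
\end{proof}

Since $\ell_n\ge2^{2^{n-1}}$ for $n\ge1$, we obtain

\begin{corollary}
Let $b\ge2$, $0<a\le b$, and let $n\ge\log_2\log_2b+1$ be an integer. Then
$n+a/b$ is the absolute complexity of a klt Fano variety of Picard number one.
\end{corollary}

\subsection{Final remark}
\label{final}
By Theorem~\ref{main}, none of $1/2$, $1+1/3$, $2+1/7$ belongs to $\CCC$.
So the bound $b\le\ell_n$ in (i) is exact for $n\le2$. For $n\ge3$ we do not
know whether $n+1/(\ell_n+1)$ belongs to $\CCC$. By
Corollary~\ref{reduction}, it would be excluded if no Gorenstein klt germ of
dimension $n+1$ had $1-1/\ell_n<\lct(V;\mm)<1$. In the interval $(2,3)$ we have
not determined all the possible numerators for the denominators
$13$, $17$, $19$, $20$, $25$, $26$, $27$, $32$, $33$, $34$, $38$, $40$, $44$,
$48$, $50$, $54$ and $66$.

\begin{thebibliography}{ADHL}

\bibitem[Ar]{Ar}
M.~Artin, {\it On isolated rational singularities of surfaces},
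Amer. J. Math. {\bf 88} (1966), 129--136.

\bibitem[ADHL]{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, {\it Cox rings},
Cambridge Univ. Press, 2015.

\bibitem[Br]{Br}
L.~Braun, {\it Gorensteinness and iteration of Cox rings for Fano type
varieties}, Math. Z. {\bf 301} (2022).

\bibitem[BMSZ]{BMSZ}
M.~Brown, J.~McKernan, R.~Svaldi, H.~Zong, {\it A geometric characterization of
toric varieties}, Duke Math. J. {\bf 167} (2018), 923--968.

\bibitem[De]{De}
P.~Deligne, {\it Th\'eorie de Hodge, II}, Publ. Math. IH\'ES {\bf 40} (1971),
5--57.

\bibitem[EMY]{EMY}
L.~Ein, M.~Musta\c{t}\u{a}, T.~Yasuda, {\it Jet schemes, log discrepancies and
inversion of adjunction}, Invent. Math. {\bf 153} (2003), 519--535.

\bibitem[ETW]{ETW}
L.~Esser, B.~Totaro, C.~Wang, {\it Calabi--Yau varieties of large index},
arXiv:2209.04597.

\bibitem[GOST]{GOST}
Y.~Gongyo, S.~Okawa, A.~Sannai, S.~Takagi, {\it Characterization of varieties of
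Fano type via singularities of Cox rings}, J. Algebraic Geom. {\bf 24} (2015),
159--182.

\bibitem[SGA]{SGA}
A.~Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[IP]{IP}
S.~Ishii, Yu.~Prokhorov, {\it Hypersurface exceptional singularities},
Internat. J. Math. {\bf 12} (2001), 661--687.

\bibitem[Ko]{Ko}
J.~Koll\'ar, {\it Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem[KoS]{KoS}
J.~Koll\'ar, {\it Seifert $G_m$-bundles}, arXiv:math/0404386.

\bibitem[LX]{LX}
C.~Li, C.~Xu, {\it Stability of valuations and Koll\'ar components},
J. Eur. Math. Soc. {\bf 22} (2020), 2573--2627.

\bibitem[Lo]{Lo}
K.~Loginov, {\it Complements on log surfaces and threefolds},
arXiv:2612.26941.

\bibitem[Mo]{Mo}
J.~Moraga, {\it Optimal complements of Fano varieties}, arXiv:2612.43297.

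\bibitem[Sh]{Sh}
V.~V.~Shokurov, {\it 3-fold log flips}, Russian Acad. Sci. Izv. Math.
{\bf 40} (1993), 95--202.

\end{thebibliography}

\end{document}
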